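\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def\a{\alpha}
\def\s{\sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Laguerre potential operators]{A short proof of the sharp estimates for Laguerre and Dunkl-Laguerre potential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nowak and Stempak found two-sided bounds for the potential kernels of one-dimensional Laguerre and Dunkl-Laguerre expansions, and determined when the corresponding operators map $L^p$ into $L^q$. We give short proofs of these theorems, for all parameters and including all endpoints. The kernel is compared with one elementary integral, from which both the pointwise and the norm estimates are derived.
\end{abstract}

\maketitle

\section{Introduction}

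The classical Hardy-Littlewood-Sobolev theorem on the line \cite[Chapter V, Theorem 1]{St} says that
\begin{equation}\label{HLS}
\big\||\cdot|^{\delta-1}*f\big\|_{L^q(\R)}\le C\|f\|_{L^p(\R)},\qquad 1<p<q<\infty,\quad \delta=\frac1p-\frac1q.
\end{equation}
A counterpart for the harmonic oscillator is due to Bongioanni and Torrea \cite{BoTo}. Nowak and Stempak carried it over to Laguerre operators of type $\a\ge-1/2$ in \cite{NoSt1}, and showed in \cite{NoSt2} that the result for the oscillator is optimal. In \cite{NoSt3} they settled the one-dimensional Laguerre case for all $\a>-1$. The core of that work concerns expansions of convolution type. It consists of a two-sided kernel estimate and an $L^p-L^q$ characterization, which are Theorems \ref{thm:ker} and \ref{thm:LpLq} below.

The proof in \cite{NoSt3} is the only one known to us that gives these theorems in full. It cuts the time integral at the variable point where $\sinh 2t=xy$, expresses the pieces through two families of integrals studied in \cite{NoSt2}, and reassembles them in three regions of the $(x,y)$-plane. The operator is then split into a local and a global part. The local part is handled by the sharp Jacobi theorem of Nowak and Roncal \cite{NR}. The global part needs separate computations for $\s<1/2$, $\s=1/2$ and $\s>1/2$, where $\s$ is the order of the potential, and also a theorem of Auscher and Martell \cite{AM} on spaces of homogeneous type.

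Our aim is a simpler proof. The Gaussian factor in the heat kernel allows one to replace $xy$ by $(x+y)^2$ \emph{before} integrating in time. This turns the potential kernel into the single integral \eqref{M}, and each half of the kernel estimate follows by rescaling it. For the $L^p-L^q$ theorem we neither split the operator nor distinguish cases in $\s$. Minkowski's inequality, applied to \eqref{M}, covers all admissible exponents outside one critical segment. On that segment the kernel is dominated by the one in \eqref{HLS}, once the measure of $(0,x)$ is taken as the coordinate. Besides \eqref{HLS} and the basic integral inequalities, we use only the Riesz-Thorin theorem and textbook properties of the Bessel function $I_\a$.

Several ingredients come from earlier work. Absorbing weights into a Gaussian is a standard device; for the Bessel heat kernel see Bogdan and Merz \cite[Theorem 2.1]{BM} and the references there. Discarding large times, and computing an $L^1$ norm before the time integration, both occur for the oscillator in \cite{NoSt2}. Interpolating from the boundary of the $(\frac1p,\frac1q)$-square is the scheme used for the global part in \cite{NoSt3}, and our test functions are variants of those in \cite{NoSt2,NoSt3}. No result of these papers is assumed.

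Section \ref{sec:prel} states the two core theorems, together with the three other main theorems of \cite{NoSt3}, which take little extra work. The kernel bounds are proved in Section \ref{sec:ker} and the mapping properties in Section \ref{sec:LpLq}.

We keep the notation of \cite{NoSt3}. Thus $X\lesssim Y$ stands for $X\le CY$, and $X\simeq Y$ for $X\lesssim Y\lesssim X$. The symbol $\simeq\simeq$ denotes a two-sided bound in which the positive constant inside the exponential may differ between the upper and the lower estimate. Constants depend only on $\a,\s,p,q$ and the parameter $b$ introduced below. Non-negative expressions may be infinite, and formulas are read as limits where an argument vanishes.

\section{Preliminaries and statement of results}\label{sec:prel}

Throughout, $\a>-1$, $\s>0$ and $1\le p,q\le\infty$. We write
$$
s=|x|+|y|,\qquad h=\big||x|-|y|\big|,\qquad
\phi(u)=\begin{cases}u^{2\s-1},&\s<1/2,\\ 1+\log^+(1/u),&\s=1/2,\\ 1,&\s>1/2.\end{cases}
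$$
On the half-line, $s=x+y$ and $h=|x-y|$. The function $B_\a(u)=u^{-\a}I_\a(u)$ extends to an even entire function which is positive on $\R$. By the asymptotics of $I_\a$ \cite[(10.30.1), (10.30.4)]{DLMF},
\begin{equation}\label{bessel}
B_\a(u)\simeq(1+u)^{-\a-1/2}e^u,\qquad u\ge0.
\end{equation}

\subsection{Laguerre expansions of convolution type}
Equip $(0,\infty)$ with the measure $d\mu_\a(x)=x^{2\a+1}dx$. The Laguerre operator $-\frac{d^2}{dx^2}-\frac{2\a+1}x\frac d{dx}+x^2$ has the heat kernel
$$
G_t^\a(x,y)=(\sinh2t)^{-\a-1}\exp\Big(-\frac12\coth(2t)(x^2+y^2)\Big)B_\a\Big(\frac{xy}{\sinh2t}\Big).
$$
Its potential kernel and potential operator are
$$
K^{\a,\s}(x,y)=\frac1{\Gamma(\s)}\int_0^\infty G_t^\a(x,y)t^{\s-1}dt,\qquad
I^{\a,\s}f(x)=\int_0^\infty K^{\a,\s}(x,y)f(y)\,d\mu_\a(y).
$$

\begin{thm}[{\cite[Theorem 2.1]{NoSt3}}]\label{thm:ker}
With constants independent of $x,y>0$,
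\begin{itemize}
\item[(i)] for $s\le1$,
$$
K^{\a,\s}(x,y)\simeq\chi_{\{\s>\a+1\}}+\chi_{\{\s=\a+1\}}\log\frac1s+s^{2\s-2\a-2}\phi(h/s);
$$
\item[(ii)] for $s>1$,
$$
K^{\a,\s}(x,y)\simeq\simeq s^{-2\a-2\s}\phi(hs)\exp(-chs).
$$
\end{itemize}
\end{thm}
Inserting the three cases of $\phi$ gives exactly the formulas displayed in \cite{NoSt3}.

\begin{thm}[{\cite[Theorem 2.2]{NoSt3}}]\label{thm:LpLq}
The following conditions are necessary and sufficient for $I^{\a,\s}\colon L^p(d\mu_\a)\to L^q(d\mu_\a)$ to be bounded:
\begin{itemize}
\item[(a)] for $\a\ge-1/2$,
$$
\frac1p-\frac\s{\a+1}\le\frac1q<\frac1p+\frac\s{\a+1},\qquad
\Big(\frac1p,\frac1q\Big)\notin\Big\{\Big(\frac\s{\a+1},0\Big),\Big(1,1-\frac\s{\a+1}\Big)\Big\};
$$
\item[(b)] for $\a<-1/2$,
$$
\frac1p+\frac\s\a\le\frac1q<\frac1p+\frac\s{\a+1}.
$$
\end{itemize}
\end{thm}
The sufficiency in (a) essentially goes back to \cite{NoSt1}.

\subsection{Laguerre expansions of Hermite type}
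Here $(0,\infty)$ carries Lebesgue measure, and the potential operator $I_H^{\a,\s}$ has the kernel $K_H^{\a,\s}(x,y)=(xy)^{\a+1/2}K^{\a,\s}(x,y)$.

\begin{thm}[{\cite[Theorem 2.3]{NoSt3}}]\label{thm:H}
If $\a<-1/2$, assume that $p>2/(2\a+3)$. The operator $I_H^{\a,\s}\colon L^p(dx)\to L^q(dx)$ is bounded exactly when $\frac1p-2\s\le\frac1q<\frac1p+2\s$ and, in addition,
\begin{itemize}
\item[(a)] $(\frac1p,\frac1q)\notin\{(2\s,0),(1,1-2\s)\}$ in case $\a\ge-1/2$;
\item[(b)] $\frac1q>-\a-\frac12$ in case $\a<-1/2$.
\end{itemize}
\end{thm}

\subsection{Dunkl-Laguerre expansions}
Now the space is $\R$ with $dw_\a(x)=|x|^{2\a+1}dx$, and the heat kernel is
$$
G_t^{\a,D}(x,y)=\frac12(\sinh2t)^{-\a-1}\exp\Big(-\frac12\coth(2t)(x^2+y^2)\Big)\Phi_\a\Big(\frac{xy}{\sinh2t}\Big),
$$
where $\Phi_\a(u)=B_\a(u)+uB_{\a+1}(u)$. The kernel $K_D^{\a,\s}$ and the operator $I_D^{\a,\s}$ are built from $G_t^{\a,D}$ and $w_\a$ as above. By \eqref{bessel}, $|u|B_{\a+1}(u)\lesssim B_\a(u)$. Hence
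\begin{equation}\label{KD}
|K_D^{\a,\s}(x,y)|\lesssim K^{\a,\s}(|x|,|y|),\qquad
K_D^{\a,\s}(x,y)\simeq K^{\a,\s}(|x|,|y|)\quad\text{if }xy\ge0.
\end{equation}

\begin{thm}[{\cite[Theorem 2.4]{NoSt3}}]\label{thm:Dker}
Let $\a>-1/2$. For $xy\ge0$ the kernel $K_D^{\a,\s}(x,y)$ obeys the estimates of Theorem \ref{thm:ker}. For $xy<0$,
\begin{align*}
K_D^{\a,\s}(x,y)&\simeq\chi_{\{\s>\a+1\}}+\chi_{\{\s=\a+1\}}\log\frac1s+s^{2\s-2\a-2},&& s\le1,\\
K_D^{\a,\s}(x,y)&\simeq\simeq s^{-2\a-2\s-4}\exp\big(-c|x-y||x+y|\big),&& s>1.
\end{align*}
\end{thm}

\begin{thm}[{\cite[Theorem 2.6]{NoSt3}}]\label{thm:D}
For every $\a>-1$, the conditions of Theorem \ref{thm:LpLq} also characterize the boundedness of $I_D^{\a,\s}\colon L^p(dw_\a)\to L^q(dw_\a)$.
\end{thm}

\section{Estimates of the potential kernels}\label{sec:ker}

Direct integration shows that, for fixed $A\in\R$ and all $0<u\le1$,
\begin{equation}\label{power}
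u^A+\int_u^1v^{A-1}dv\simeq u^A+\chi_{\{A=0\}}\log\frac1u+\chi_{\{A>0\}}.
\end{equation}
We need one more integral. It is a rescaled case of \cite[Lemma 2.3]{NoSt2}, and it has the following brief proof.

\begin{lem}\label{lem:int}
Fix $b>0$. Uniformly in $R\ge1$ and $0\le u\le R^2$,
$$
\int_0^Rv^{2\s-2}e^{-b(u^2/v^2+v^2)}\,dv\simeq\simeq\phi(u)e^{-cu}.
$$
\end{lem}

\begin{proof}
Let $0<u\le1$. The integrals over $(0,u)$ and $(u,1)$ are comparable to $u^{2\s-1}$ and $\int_u^1v^{2\s-2}dv$, respectively. By \eqref{power} their sum is comparable to $\phi(u)$. The integral over $(1,R)$ is bounded, and $\phi(u)\ge1$. The case $u=0$ follows by monotone convergence.

Let $u>1$. Then $u^2/v^2+v^2$ is at least $2u$ and at least $v^{-2}+v^2$, hence at least $u+(v^{-2}+v^2)/2$. So the integral is $\lesssim e^{-bu}$. The interval $(\sqrt u/2,\sqrt u)\subset(0,R)$ contributes $\gtrsim u^{\s-1/2}e^{-5bu}$. Powers of $u$ are absorbed by changing $c$.
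\end{proof}

\subsection{The Laguerre potential kernel}
Let $x,y\ge0$, $r>0$, and let $z$ be any point between $x$ and $y$. Since $z\le s\le2z+h$,
$$
1\le\frac{s+r}{z+r}\le2+\frac hr.
$$
Consequently, for each fixed $A\in\R$,
\begin{equation}\label{move}
(z+r)^Ae^{-ch^2/r^2}\simeq\simeq(s+r)^Ae^{-ch^2/r^2}.
\end{equation}
We shall apply this with $z=\sqrt{xy}$, $z=x$ and $z=y$. Given $b>0$, define
\begin{equation}\label{M}
\begin{split}
W_r^\a(x,y)&=r^{-1}(s+r)^{-2\a-1}e^{-b(h^2/r^2+r^2s^2)},\\
M_b^{\a,\s}(x,y)&=\int_0^1W_r^\a(x,y)\,r^{2\s-1}dr.
\end{split}
\end{equation}
For $1/2<r<1$ we have $h^2/r^2+r^2s^2\le5s^2$ and $(s+r)^{-2\a-1}\gtrsim e^{-bs^2}$. Therefore
\begin{equation}\label{crude}
M_b^{\a,\s}(x,y)\gtrsim e^{-6bs^2}.
\end{equation}

\begin{lem}\label{lem:model}
There are $b_1,b_2>0$ such that $M_{b_1}^{\a,\s}\lesssim K^{\a,\s}\lesssim M_{b_2}^{\a,\s}$ on $[0,\infty)^2$.
\end{lem}

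\begin{proof}
By \eqref{bessel} and the identities $\coth t+\tanh t=2\coth2t$ and $\coth t-\tanh t=2/\sinh2t$,
$$
G_t^\a(x,y)\simeq(\sinh2t)^{-\a-1}\Big(1+\frac{xy}{\sinh2t}\Big)^{-\a-1/2}
\exp\Big(-\frac{h^2\coth t+s^2\tanh t}4\Big).
$$
If $t=r^2\le1$, then $\sinh2t\simeq\tanh t\simeq r^2$, and \eqref{move} gives
$$
G_t^\a(x,y)\simeq\simeq r^{-1}(\sqrt{xy}+r)^{-2\a-1}e^{-c(h^2/r^2+r^2s^2)}\simeq\simeq W_r^\a(x,y).
$$
Thus $\int_0^1G_t^\a(x,y)t^{\s-1}dt$ satisfies both bounds. If $t>1$, then
\begin{equation}\label{large}
G_t^\a(x,y)\lesssim e^{-2(\a+1)t}(1+s)e^{-s^2\tanh(1)/4}\lesssim e^{-2(\a+1)t}e^{-s^2/6}.
\end{equation}
So the remaining integral is $\lesssim e^{-s^2/6}$. By \eqref{crude} this is $\lesssim M_{b_2}^{\a,\s}$ once $b_2\le1/36$, and we are free to decrease $b_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ker}]
It suffices to prove the estimates for $M_b^{\a,\s}$, with an arbitrary fixed $b>0$. We allow $x,y\ge0$ with $s>0$.

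If $s>1$, then $s+r\simeq s$ in \eqref{M}. Substituting $r=v/s$, we get
$$
M_b^{\a,\s}(x,y)\simeq s^{-2\a-2\s}\int_0^sv^{2\s-2}e^{-b((hs)^2/v^2+v^2)}dv.
$$
Lemma \ref{lem:int} with $R=s$ and $u=hs$ gives (ii).

If $s\le1$, the factor $e^{-br^2s^2}$ is comparable to $1$. For $r<s$ we have $s+r\simeq s$, and we substitute $r=sv$. For $r>s$ we have $s+r\simeq r$ and $h/r\le1$. Lemma \ref{lem:int} with $R=1$ and $u=h/s$ now yields
$$
M_b^{\a,\s}(x,y)\simeq s^{2\s-2\a-2}\phi(h/s)+\int_s^1r^{2\s-2\a-3}dr.
$$
Since $\phi(h/s)\ge1$, (i) follows from \eqref{power} with $A=2\s-2\a-2$.
\end{proof}

\subsection{The Dunkl potential kernel}
As in \cite{NoSt3}, opposite signs of $x$ and $y$ amount to raising both $\a$ and $\s$ by one. The estimate of $\Phi_\a$ behind this is known, see also \cite[Section 2]{ABDH}; we include its derivation.

\begin{proof}[Proof of Theorem \ref{thm:Dker}]
For $xy\ge0$ use \eqref{KD} and the preceding proof. At the origin, $M_b^{\a,\s}(0,0)=\int_0^1r^{2\s-2\a-3}dr$ and the right-hand side of (i) are both finite precisely when $\s>\a+1$.

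For $\a>-1/2$ one has $B_\a(u)=C_\a\int_{-1}^1e^{uv}(1-v^2)^{\a-1/2}dv$ and $B_\a'(u)=uB_{\a+1}(u)$, see \cite[(10.32.2), (10.29.4)]{DLMF}. Putting $v=1-w$, we obtain for $u\ge0$
\begin{align*}
\Phi_\a(-u)=B_\a(u)-B_\a'(u)&=C_\a e^u\int_0^2e^{-uw}w^{\a+1/2}(2-w)^{\a-1/2}dw\\
&\simeq(1+u)^{-\a-3/2}e^u\simeq B_{\a+1}(u).
\end{align*}
Hence $G_t^{\a,D}(x,y)\simeq\sinh(2t)\,G_t^{\a+1}(|x|,|y|)$ when $xy<0$. For $t\le1$ the factor $\sinh2t$ is comparable to $t$. For $t>1$ the product is $\lesssim e^{-2(\a+1)t}e^{-s^2/6}$, by \eqref{large} with $\a+1$ in place of $\a$. The proof of Lemma \ref{lem:model} therefore gives $K_D^{\a,\s}(x,y)\simeq\simeq M_b^{\a+1,\s+1}(|x|,|y|)$. It remains to apply (i) and (ii) with the parameters $\a+1$ and $\s+1>1/2$, noting that $hs=|x-y||x+y|$.
\end{proof}

\section{$L^p-L^q$ estimates}\label{sec:LpLq}

Put $\delta=\frac1p-\frac1q$, and let $p'$ be the exponent conjugate to $p$. For an operator with a non-negative symmetric kernel, $L^p-L^q$ boundedness is equivalent to $L^{q'}-L^{p'}$ boundedness, by Tonelli's theorem. We refer to this as duality.

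\subsection{Laguerre expansions of convolution type}
Fix any $b>0$, write $M=M_b^{\a,\s}$, and let $\M$ be the operator with kernel $M$. In this subsection operators and norms refer to $\mu_\a$. By Lemma \ref{lem:model}, it is enough to prove Theorem \ref{thm:LpLq} for $\M$. We prepare one upper and one lower bound.

\begin{lem}\label{lem:up}
For $0\le\theta\le1$ and $x>0$,
$$
\|M(x,\cdot)\|_{1/(1-\theta)}\lesssim\int_0^1r^{2\s-\theta-1}(x+r)^{-(2\a+1)\theta}e^{-br^2x^2}dr.
$$
\end{lem}

\begin{proof}
Use $s\ge x$ and \eqref{move}, first with $z=x$, then with $z=y$ and the substitution $y=rv$. This gives
\begin{align*}
\|W_r^\a(x,\cdot)\|_\infty&\lesssim r^{-1}(x+r)^{-2\a-1}e^{-br^2x^2},\\
\|W_r^\a(x,\cdot)\|_1&\lesssim e^{-br^2x^2}\int_0^\infty\Big(\frac v{1+v}\Big)^{2\a+1}e^{-c(v-x/r)^2}dv\lesssim e^{-br^2x^2}.
\end{align*}
The last step holds because $(v/(1+v))^{2\a+1}$ is integrable on $(0,1)$ and bounded on $(1,\infty)$. Now apply $\|g\|_{1/(1-\theta)}\le\|g\|_1^{1-\theta}\|g\|_\infty^\theta$ and Minkowski's integral inequality in \eqref{M}.
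\end{proof}

\begin{lem}\label{lem:low}
Let $J=[a,a+\rho]$, where $a\ge0$, $0<\rho\le1$ and $a\rho\le1$. Then $\M\chi_J\gtrsim\rho^{2\s}$ on $J$.
\end{lem}

\begin{proof}
For $x,y\in J$ and $\rho/2<r<\rho$ we have $h/r\le2$, $rs\le4$ and $s+r\simeq a+\rho$. Hence $M(x,y)\gtrsim\rho^{2\s-1}(a+\rho)^{-2\a-1}\simeq\rho^{2\s}/\mu_\a(J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LpLq}]
Since $\a+1\ge-\a$ exactly when $\a\ge-1/2$, conditions (a) and (b) can be stated together:
\begin{itemize}
\item[(C1)] $\delta\max(\a+1,-\a)\le\s$;
\item[(C2)] $\delta>-\s/(\a+1)$;
\item[(C3)] if $\a\ge-1/2$ and $\delta=\s/(\a+1)$, then $p>1$ and $q<\infty$.
\end{itemize}

\noindent\textbf{Sufficiency.} We shall use the elementary bound
\begin{equation}\label{gauss}
\int_0^1r^{A-1}e^{-br^2x^2}dr\lesssim(1+x)^{-A},\qquad A>0.
\end{equation}
The points $(\frac1p,\frac1q)\in[0,1]^2$ with a given $\delta$ form a segment whose two ends are dual to each other. By the Riesz-Thorin theorem, boundedness at one end implies boundedness on the whole segment.

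Let $\delta\le0$. Lemma \ref{lem:up} with $\theta=0$ and \eqref{gauss} give $|\M f(x)|\lesssim(1+x)^{-2\s}\|f\|_\infty$. By (C2), the function $(1+x)^{-2\s}$ lies in $L^{1/|\delta|}(d\mu_\a)$. So $\M$ is bounded at the end $(0,|\delta|)$.

Let $\delta>0$. By H\"older's inequality, $\M$ is bounded at the end $(\delta,0)$ if the integral in Lemma \ref{lem:up}, with $\theta=\delta$, is bounded in $x$. If $\a<-1/2$, then $2\s\ge-2\a\delta>\delta$ by (C1), and by \eqref{gauss} that integral is
$$
\lesssim(1+x)^{-(2\a+1)\delta}(1+x)^{\delta-2\s}=(1+x)^{-2\a\delta-2\s}\le1.
$$
If $\a\ge-1/2$, the integral is at most $\int_0^1r^{2\s-(2\a+2)\delta-1}dr$, which is finite for $\delta<\s/(\a+1)$.

There remains the critical case $\a\ge-1/2$, $\s=(\a+1)\delta$. Here $1<p<q<\infty$ by (C3), so $0<\delta<1$. Inserting
$$
(s+r)^{-2\a-1}\le s^{(2\a+1)(\delta-1)}r^{-(2\a+1)\delta}
$$
into \eqref{M}, we find
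$$
M(x,y)\le s^{(2\a+1)(\delta-1)}\int_0^\infty r^{\delta-2}e^{-bh^2/r^2}dr=C\big(hs^{2\a+1}\big)^{\delta-1}.
$$
Put $X=\mu_\a((0,x))$ and $Y=\mu_\a((0,y))$. Then $|X-Y|\le hs^{2\a+1}$, so $M(x,y)\lesssim|X-Y|^{\delta-1}$. The map $x\mapsto X$ carries $\mu_\a$ to Lebesgue measure on $(0,\infty)$, and \eqref{HLS} applies.

\medskip
\noindent\textbf{Necessity.} Suppose that $\M$ is $L^p-L^q$ bounded.

Lemma \ref{lem:low} gives $\rho^{2\s}\lesssim\mu_\a(J)^\delta$. We have $\mu_\a(J)\simeq\rho^{2\a+2}$ for $a=0$, and $\mu_\a(J)\simeq\rho^{-2\a}$ for $a=1/\rho$. Letting $\rho\to0$ proves (C1).

If $f\ge0$ is non-increasing and $x\ge1$, then Lemma \ref{lem:low} with $J=[x-1/x,x]$ gives $\M f(x)\gtrsim x^{-2\s}f(x)$. Take $f(x)=(1+x)^{-(2\a+2)/p}\chi_{\{x<N\}}$ with $N\ge2$. If (C2) fails, then $q<p$ and $\M f(x)\gtrsim x^{-(2\a+2)/q}$ on $(1,N)$. Thus
$$
(\log N)^{1/q}\lesssim\|\M f\|_q\lesssim\|f\|_p\lesssim(\log N)^{1/p},
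$$
which is false for large $N$.

If (C3) fails, we may assume by duality that $p=1$, so that $2\s-2\a-2=-(2\a+2)/q$. Let $f=\chi_{(0,\varepsilon)}/\mu_\a((0,\varepsilon))$. Theorem \ref{thm:ker}(i), which was proved for $M$, shows that for $\varepsilon<x<1/2$
$$
\M f(x)\gtrsim x^{-(2\a+2)/q}\quad\text{if }q<\infty,\qquad
\M f(x)\gtrsim\log\frac1{2x}\quad\text{if }q=\infty.
$$
Hence $\|\M f\|_q\to\infty$ as $\varepsilon\to0$, although $\|f\|_1=1$.
\end{proof}

The proof of (C1) also explains the change at $\a=-1/2$. Of the two test intervals of length $\rho$, the one at the origin has the smaller measure when $\a>-1/2$, and the one at $1/\rho$ when $\a<-1/2$.

\subsection{Laguerre expansions of Hermite type}
Norms now refer to Lebesgue measure, which is $\mu_{-1/2}$. Set $\kappa=\a+1/2$. Two applications of \eqref{move} give
\begin{equation}\label{WH}
(xy)^\kappa W_r^\a(x,y)\simeq\simeq\Big(\frac x{x+r}\cdot\frac y{y+r}\Big)^\kappa W_r^{-1/2}(x,y).
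\end{equation}
Recall that Theorem \ref{thm:LpLq} was proved for every kernel $M_b^{-1/2,\s}$. For these kernels its conditions are those of Theorem \ref{thm:H} in case (a).

\begin{proof}[Proof of Theorem \ref{thm:H}]
\textbf{Necessity.} For $x,y\ge1\ge r$ the bracket in \eqref{WH} is comparable to $1$. Adding $1$ to both variables preserves $h$, and $r^2(s+2)^2\le2r^2s^2+8$. So for some $b$,
$$
K_H^{\a,\s}(x+1,y+1)\gtrsim M_b^{-1/2,\s}(x,y),\qquad x,y>0.
$$
Hence the conditions of case (a) are necessary for every $\a$. Moreover, $I_H^{\a,\s}\chi_{(1,2)}(x)\gtrsim x^\kappa$ on $(0,1)$ by \eqref{crude}. For $\kappa<0$ this forces $1/q>-\kappa$.

\medskip
\noindent\textbf{Sufficiency.} If $\kappa\ge0$, then \eqref{WH} gives $K_H^{\a,\s}\lesssim M_b^{-1/2,\s}$ for some $b$, and we are done.

Let $\kappa<0$. By assumption, $\lambda=\kappa+1/q$ and $\nu=\kappa+1/p'$ are positive; in particular $p>1$ and $q<\infty$. By \eqref{WH}, the range $r\le\min(x,y)$ contributes to $K_H^{\a,\s}$ at most a multiple of some $M_b^{-1/2,\s}$, which defines a bounded operator. For $r>\min(x,y)$ we have $s\le2r+h$, so
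$$
(xy)^\kappa W_r^\a(x,y)\lesssim\frac1r\Big(\frac{xy}{r^2}\Big)^\kappa\Big(1+\frac sr\Big)^{-2\kappa}e^{-bs^2/(2r^2)}
\lesssim\frac1r\,\psi\Big(\frac xr\Big)\psi\Big(\frac yr\Big),
$$
where $\psi(v)=v^\kappa e^{-bv^2/4}$ belongs to $L^q\cap L^{p'}$. It remains to bound the operator $Q$ with kernel
$$
Q(x,y)=\int_0^1r^{2\s-2}\psi(x/r)\psi(y/r)\,dr.
$$
By the inequalities of H\"older and Minkowski, its norm is at most $\|\psi\|_q\|\psi\|_{p'}\int_0^1r^{2\s-\delta-1}dr$. This settles $\delta<2\s$. If $\delta=2\s$, integration over all $r>0$ gives $Q(x,y)\lesssim(xy)^\kappa s^{-\lambda-\nu}$. Therefore
$$
x^{1/q}|Qf(x)|\lesssim\int_0^\infty k(x/y)\,y^{1/p}|f(y)|\,\frac{dy}y,\qquad k(v)=\frac{v^\lambda}{(1+v)^{\lambda+\nu}}.
$$
Since $k\in L^1(dv/v)\cap L^\infty$ and $p<q$, Young's inequality on the multiplicative group $(0,\infty)$ gives $\|Qf\|_q\lesssim\|f\|_p$.
\end{proof}

\subsection{Dunkl-Laguerre expansions}
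This last reduction is the one made in \cite{NoSt3}.

\begin{proof}[Proof of Theorem \ref{thm:D}]
By \eqref{KD}, $|I_D^{\a,\s}f(x)|\lesssim I^{\a,\s}g(|x|)$, where $g(y)=|f(y)|+|f(-y)|$. Also by \eqref{KD}, $I_D^{\a,\s}f\simeq I^{\a,\s}f$ on $(0,\infty)$ whenever $f\ge0$ vanishes on $(-\infty,0)$. So the two operators are bounded for the same $p$ and $q$.
\end{proof}

\end{document}
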